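\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\oo}{\operatorname{o}}
\newcommand{\VYMH}{V_{\text{\tiny YMH}}}
\newcommand{\tHYMH}{\tilde{H}_{\text{\tiny YMH}}}

\begin{document}

\begin{center}
{\Large \bf Monopole Bound States from a Finite-Rank Inequality}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of Boulton, Schroers and Smedley-Williams: a half-line Schr\"odinger operator with an inverse-square singularity and an attractive Coulomb tail has infinitely many eigenvalues below its essential spectrum. The proof includes selfadjointness and covers the critical coupling $-1/4$. It uses only calculus and the spectral theorem, with one finite-rank inequality taking the place of resolvent estimates and compactness. We deduce the existence of infinitely many bound states for the linearised Yang-Mills-Higgs equations and in three channels of the Atiyah-Hitchin Laplacian.
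\end{abstract}

\section{Introduction}

Magnetic monopoles interact through long-range forces, and so it is natural to expect towers of bound states, like those of the hydrogen atom, in their quantum theory. In $SU(2)$ Yang-Mills-Higgs (YMH) theory such towers occur in two places. One is the spectrum of small oscillations of a single BPS monopole \cite{BT,RS}. The other is the spectrum of the Laplace operator on the Atiyah-Hitchin manifold \cite{AH}, which governs the slow relative motion of two monopoles \cite{GM,M,S}.

Boulton, Schroers and Smedley-Williams \cite{BSS} proved that both towers are infinite. They derived this from a single theorem about Schr\"odinger operators on the half-line, whose proof has two parts. Constructing infinitely many trial states below the threshold is quick. Most of the work goes into showing that the operator is selfadjoint and that its spectrum below the threshold is discrete, without which trial states need not yield eigenvalues. For this, \cite{BSS} combines Hardy's inequality, the theory of the Bessel operator in \cite{BDG}, Hilbert-Schmidt estimates of a Green's function in four regions, and Weyl's theorem on relatively compact perturbations.

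The theorem can also be reached by classical Sturm-Liouville theory \cite{Glazman,Weidmann}. There one splits the operator at an interior point, analyses the two singular endpoints separately, and applies Kneser's criterion \cite{Kneser} at infinity; see \cite{BSTT} for a recent and very general treatment. That route gives a sharper condition on the tail, but it relies on extension theory, the decomposition principle and the oscillation theorem.

Our purpose is to give a proof which needs none of these tools. We divide the wave function by the zero-energy solution $\rho^{m+1/2}$ of the inverse-square problem. The singular potential is then replaced by a weight, and this weight is \emph{increasing}. As a result, the most elementary Poincar\'e inequality holds on every interval with a constant that does not see the singularity. It follows at once that, for each $\lambda$ below the threshold, the Hamiltonian is bounded below by $\lambda$ minus an explicit operator of finite rank. The origin needs no separate estimate, and all couplings are treated together.

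The ingredients have a long history, and our contribution is the way they are combined. Division by a positive solution goes back to Jacobi, and the associated first order operators are studied in \cite{BDG}. The selfadjointness in Lemma~\ref{sa} is known \cite[Prop.~4.17]{BDG}, and so is the core we use \cite[Prop.~5.4]{MNS}; we give a direct proof of both. Comparing a function with its averages over small cells is Poincar\'e's idea \cite{Poincare}, familiar today as Neumann bracketing. The dilated trial functions are the standard ones \cite[Theorem~XIII.6]{RS4}, \cite[\S8.3]{GS}, and we use them just as \cite{BSS} does.

Sect.~\ref{general} contains the entire proof of the half-line theorem. We apply it to the linearised YMH equations in Sect.~\ref{ymh} and to the Atiyah-Hitchin Laplacian in Sect.~\ref{ah}, and close with some comments in Sect.~\ref{concl}.

\section{Bound states on the half-line}\label{general}

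We first show that the Hamiltonian is selfadjoint, then bound it from below up to finite rank, and finally test it on widely spread states. Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,\infty)$.

\begin{assumption}\label{pot}
The potential has the form
\[
V(\rho)=\frac{m^2-\frac14}{\rho^2}+W(\rho),\qquad m\geq 0,
\]
where $W$ is real, measurable and bounded, and tends to a limit $C_0$ as $\rho\to\infty$.
\end{assumption}

In \cite[Assumption~3]{BSS} it is also required that $W$ be continuous and that $W-C_0$ be square integrable. We shall not need either condition.

Let $\tilde H_0$ be the operator $-d^2/d\rho^2+(m^2-\frac14)/\rho^2$ on $C_0^\infty(0,\infty)$. Fix a smooth function $\zeta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put
\[
p(\rho)=\rho^{m+\frac12},\qquad \zeta_m=\zeta p .
\]
The operator studied in \cite{BSS} is the following.

\begin{definition}\label{def}
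Let $H_0$ act by the same differential expression as $\tilde H_0$ on the domain
$\cD=\mathrm{D}\bigl(\overline{\tilde H_0}\bigr)+\CC\zeta_m$, and let $H=H_0+W$ on $\cD$.
\end{definition}

All our calculations take place in the subspace
\[
\cC=C_0^\infty(0,\infty)+\CC\zeta_m
=\{pg:\ g \text{ is smooth, constant near } 0 \text{ and zero near } \infty\}.
\]
Since $p''=(m^2-\frac14)p/\rho^2$, for $u=pg\in\cC$ we have
\begin{equation}\label{form}
H_0u=-\frac1p\,(p^2g')',\qquad \langle H_0u,u\rangle=\int_0^\infty p^2|g'|^2\,d\rho .
\end{equation}
There are no boundary terms because $g'\in C_0^\infty(0,\infty)$. The graph of $H_0$ is the sum of the closed graph of $\overline{\tilde H_0}$ and a line, so it is closed. Hence $H_0$ is the closure of its restriction to $\cC$. As $W$ is bounded, the same is true of $H$.

\begin{lemma}\label{sa}
Under Assumption~\ref{pot}, the operator $H$ is selfadjoint and bounded below.
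\end{lemma}

\begin{proof}
By \eqref{form}, the closed operator $H_0$ is symmetric and non-negative, so $H_0+1$ has closed range. If this range is dense, then $H_0$ is selfadjoint, and adding the bounded real function $W$ gives the claim.

Suppose, then, that $pf\in L^2(0,\infty)$ is orthogonal to the range. We may take $f$ real. Put $F(\rho)=\int_0^\rho p^2f$, which is finite by the Cauchy-Schwarz inequality. For $\psi\in C_0^\infty(0,\infty)$, let $g(\rho)=-\int_\rho^\infty\psi/p^2$. Then $pg\in\cC$ and $p^2g'=\psi$, so that
\[
0=\langle (H_0+1)(pg),pf\rangle=\int_0^\infty(-\psi'f+gF')\,d\rho
=-\int_0^\infty\Bigl(\psi'f+\psi\,\frac{F}{p^2}\Bigr)d\rho .
\]
Thus $f$ has the continuous weak derivative $F/p^2$. Both $f$ and $F$ are therefore $C^1$ on $(0,\infty)$, and
\[
(F^2)'=2p^2fF,\qquad (fF)'=\frac{F^2}{p^2}+p^2f^2\geq0,\qquad (f^2)'=\frac{2fF}{p^2}.
\]
If $f\neq0$, then $F^2$ is not constant, and $F(0)=0$. By the first identity, $fF>0$ at some point $\rho_0$. By the second, $fF>0$ on $[\rho_0,\infty)$. By the third, $f^2\geq f(\rho_0)^2>0$ there, which contradicts $pf\in L^2(0,\infty)$.
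\end{proof}

The next lemma replaces the relative compactness argument of \cite{BSS}.

\begin{lemma}\label{rank}
Under Assumption~\ref{pot}, for each $\lambda<C_0$ there are a number $h>0$ and an orthogonal projection $P$ of finite rank such that
\begin{equation}\label{key}
\langle (H-\lambda)u,u\rangle\geq-h^{-2}\|Pu\|^2\qquad\text{for all } u\in\cD .
\end{equation}
\end{lemma}

\begin{proof}
Choose $h$ so small that $W-\lambda\geq-h^{-2}$ everywhere, and then an integer $N$ so large that $W\geq\lambda$ on $(Nh,\infty)$. With $\chi=\mathbf{1}_{(0,Nh]}$, this says that $W-\lambda\geq-h^{-2}\chi$. Let $I_k=((k-1)h,kh]$, and let $P$ project onto the span of $p\mathbf{1}_{I_1},\dots,p\mathbf{1}_{I_N}$.

Both sides of \eqref{key} are continuous in the graph norm, so we may assume that $u=pg\in\cC$. Since $p$ is increasing, for $\rho\in I_k$ we have
\[
|u(\rho)-g(kh)p(\rho)|^2=\Bigl|\,p(\rho)\int_\rho^{kh}g'\,\Bigr|^2
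\leq\Bigl(\int_{I_k}p|g'|\Bigr)^2\leq h\int_{I_k}p^2|g'|^2 .
\]
We integrate over $I_k$ and sum over $k$. As $Pu=P(\chi u)$ is the point of the range of $P$ nearest to $\chi u$, this gives
\[
\|\chi u\|^2-\|Pu\|^2=\|\chi u-Pu\|^2\leq\sum_{k=1}^N\int_{I_k}|u-g(kh)p|^2\leq h^2\langle H_0u,u\rangle .
\]
Therefore $\langle (H-\lambda)u,u\rangle\geq\langle H_0u,u\rangle-h^{-2}\|\chi u\|^2\geq-h^{-2}\|Pu\|^2$.
\end{proof}

We can now prove \cite[Theorem~6]{BSS}, and determine the essential spectrum along the way.

\begin{theorem}\label{main}
Under Assumption~\ref{pot}, the essential spectrum of $H$ is $[C_0,\infty)$. If, in addition,
\[
V(\rho)=C_0+\frac{C_1}{\rho}+\oo\Bigl(\frac1\rho\Bigr)\quad\text{as }\rho\to\infty,\qquad C_1<0,
\]
or more generally if $\rho^2(V(\rho)-C_0)\to-\infty$, then $H$ has infinitely many eigenvalues below $C_0$.
\end{theorem}

\begin{proof}
Let $\cE_\lambda$ be the spectral subspace of $H$ for the interval $(-\infty,\lambda)$. It lies in $\cD$ because $H$ is bounded below, and $\langle(H-\lambda)u,u\rangle<0$ for every non-zero $u\in\cE_\lambda$. For $\lambda<C_0$, the inequality \eqref{key} shows that $P$ is injective on $\cE_\lambda$, so $\cE_\lambda$ has finite dimension. Hence the spectrum below $C_0$ consists of isolated eigenvalues of finite multiplicity.

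Fix $u\in C_0^\infty(1,2)$ with $\|u\|=1$. The unit vectors $u_t(\rho)=t^{-1/2}u(\rho/t)$ are supported in $(t,2t)$. For every $\kappa\geq0$,
\[
\bigl\|(H-C_0-\kappa^2)(e^{i\kappa\rho}u_t)\bigr\|
\leq\frac{\|u''\|}{t^2}+\frac{2\kappa\|u'\|}{t}+\sup_{\rho>t}|V(\rho)-C_0|\longrightarrow0
\quad\text{as }t\to\infty .
\]
So the spectrum contains $[C_0,\infty)$, and the first claim follows.

Under the additional hypothesis,
\[
t^2\langle(H-C_0)u_t,u_t\rangle\leq\|u'\|^2+t^2\sup_{t<\rho<2t}\bigl(V(\rho)-C_0\bigr)\longrightarrow-\infty .
\]
The functions $u_{2^n}$ have disjoint supports. Thus, for large $n_0$, the form of $H-C_0$ is negative definite on the infinite-dimensional span of $\{u_{2^n}:n\geq n_0\}$. If there were only finitely many eigenvalues below $C_0$, then $\cE_{C_0}$ would have finite dimension, and this span would contain a non-zero vector $v$ orthogonal to it. The spectral theorem would give $\langle(H-C_0)v,v\rangle\geq0$, a contradiction.
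\end{proof}

\section{Bound states of a single monopole}\label{ymh}

The spherically symmetric oscillations of the BPS monopole considered in \cite{RS,BSS} are described by the operator
\[
\tHYMH=-\frac{d^2}{dr^2}+\VYMH,\qquad
\VYMH(r)=\frac{1}{\sinh^2r}+\frac2{r^2}-\frac{2\coth r}{r}+\coth^2r,
\]
on $C_0^\infty(0,\infty)$. Its eigenvalues are squared frequencies. We recover \cite[Corollary~7]{BSS}.

\begin{corollary}
The operator $\tHYMH$ is essentially selfadjoint. Its closure has essential spectrum $[1,\infty)$ and infinitely many eigenvalues below $1$.
\end{corollary}

\begin{proof}
We have $\VYMH=2/r^2+W$ with
\[
W(r)=1+\frac{2}{\sinh^2r}-\frac{2\coth r}{r}.
\]
The double poles at $r=0$ cancel, and $W=1-2/r+\OO(e^{-2r})$ at infinity. So Lemma~\ref{sa} and Theorem~\ref{main} apply with $m=\frac32$, $C_0=1$ and $C_1=-2$.

It remains to see that $H$ is the closure of $\tHYMH$, that is, that $\zeta_m\in\mathrm{D}\bigl(\overline{\tilde H_0}\bigr)$. Put $\eta_\varepsilon(r)=\varepsilon^{m+1/2}\zeta_m(r/\varepsilon)$. Then $\zeta_m-\eta_\varepsilon\in C_0^\infty(0,\infty)$, while
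$\|\eta_\varepsilon\|=\varepsilon^{m+1}\|\zeta_m\|$ and $\|H_0\eta_\varepsilon\|=\varepsilon^{m-1}\|H_0\zeta_m\|$ both tend to $0$ with $\varepsilon$.
\end{proof}

\section{Bound states of two monopoles}\label{ah}

\subsection{The metric and the radial operators}

In terms of the proper distance $R$ from the core and left-invariant forms $\sigma_i$ on $SO(3)$, the Atiyah-Hitchin metric is
\[
ds^2=dR^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2 .
\]
We use the following standard properties of its coefficients \cite{AH,GM,S}, which are also collected in \cite[Sect.~4.1]{BSS}. They are smooth for $R>0$, with $a,b>0>c$. If we set
\[
x=b+c-a,\qquad y=c+a-b,\qquad z=a+b-c
\]
and write a prime for $d/dR$, the self-duality equations read
\begin{equation}\label{sd}
2bc\,a'=yz,\qquad 2ca\,b'=zx,\qquad 2ab\,c'=xy .
\end{equation}
Near the core,
\begin{equation}\label{near}
a=2R+\OO(R^2),\qquad b=\pi+\OO(R),\qquad c=-\pi+\OO(R).
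\end{equation}
The usual radial coordinate $r\in(\pi,\infty)$ satisfies $dR/dr=b/r$, and for $r\to\infty$
\begin{equation}\label{far}
a,\,b=r\sqrt{1-\frac2r}+\OO(e^{-r/2}),\qquad c=-\frac{2}{\sqrt{1-\frac2r}}+\OO(e^{-r/2}).
\end{equation}

Separation of variables in the Laplace operator gives three single channels with bound states, labelled by the angular momentum $j$ and the relative electric charge $s$. Their radial Hamiltonians are \cite[Sect.~4.2]{BSS}
\begin{equation}\label{Hjs}
H_{js}=-\frac{d^2}{dR^2}+\frac{\nu''}{\nu}+V_{js},\qquad\nu=\sqrt{-abc},
\end{equation}
with $V_{js}$ as in Table~\ref{channels}. The domain is $\cD$, for the value of $m$ listed there.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|ccc}
$(j,s)$ & $V_{js}$ & $m$ & $C_0$ & $C_1$\\ \hline
$(1,1)$ & $b^{-2}+c^{-2}$ & $0$ & $1/4$ & $-1/2$\\
$(2,1)$ & $4a^{-2}+b^{-2}+c^{-2}$ & $1$ & $1/4$ & $-1/2$\\
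$(3,2)$ & $4a^{-2}+4b^{-2}+4c^{-2}$ & $1$ & $1$ & $-2$
\end{tabular}
\caption{The three channels and their parameters in Theorem~\ref{main}.}
\label{channels}
\end{table}

\subsection{Bound states in the three channels}

To apply Theorem~\ref{main} we need the behaviour of $\nu''/\nu$ at both ends. The equations \eqref{sd} express this term algebraically, so no asymptotic expansion has to be differentiated. The result is \cite[Corollary~8]{BSS}.

\begin{corollary}
Each of the operators \eqref{Hjs} is selfadjoint, has essential spectrum $[C_0,\infty)$ and has infinitely many eigenvalues below $C_0$, with $C_0$ as in Table~\ref{channels}.
\end{corollary}

\begin{proof}
Let $\Omega=\nu^2=-abc$. Differentiating twice with the help of \eqref{sd}, we find
\begin{align*}
\Omega'&=-\tfrac12(xy+yz+zx)=\tfrac12(a^2+b^2+c^2)-(ab+bc+ca)=\tfrac12x^2-2bc,\\
\Omega''&=-(xa'+yb'+zc')=\frac{xyz\,(a+b+c)}{2\Omega}.
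\end{align*}
Hence
\begin{equation}\label{nu}
\frac{\nu''}{\nu}=\frac{\Omega''}{2\Omega}-\Bigl(\frac{\Omega'}{2\Omega}\Bigr)^2
=\frac{xyz\,(a+b+c)}{4\Omega^2}-\Bigl(\frac1a+\frac{x^2}{4\Omega}\Bigr)^2 .
\end{equation}

As $R\to0$, \eqref{near} shows that $x$ and $a+b+c$ are $\OO(R)$, that $y$ and $z$ are bounded, and that $\Omega\sim2\pi^2R$. So \eqref{nu} gives $\nu''/\nu=-a^{-2}+\OO(1)$. The first equation in \eqref{sd} can be written as
\[
a'=2-\frac{x\,(a+b+c)}{2bc}=2+\OO(R^2),
\]
whence $a=2R+\OO(R^3)$ and $a^{-2}=1/(4R^2)+\OO(1)$. The potential $\nu''/\nu+V_{js}$ is therefore $-1/(4R^2)+\OO(1)$ in the first channel and $3/(4R^2)+\OO(1)$ in the other two. These correspond to $m=0$ and $m=1$.

As $R\to\infty$, \eqref{far} gives $dR/dr\to1$, so $r\sim R$. Thus $a\sim b\sim R$ and $\Omega\sim2R^2$, while $x$ and $y$ are bounded. So \eqref{nu} gives $\nu''/\nu=\OO(R^{-2})$. The terms $a^{-2}$ and $b^{-2}$ are also $\OO(R^{-2})$, and
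\[
\frac1{c^2}=\frac14-\frac1{2R}+\oo\Bigl(\frac1R\Bigr).
\]
This yields the values of $C_0$ and $C_1$ in Table~\ref{channels}. The potentials are continuous on $(0,\infty)$, so Assumption~\ref{pot} holds, and Lemma~\ref{sa} and Theorem~\ref{main} apply.
\end{proof}

\section{Conclusion}\label{concl}

We have recovered the half-line theorem of \cite{BSS} and both of its applications. The numerical eigenvalue estimates of that paper, and its discussion of electric-magnetic duality, are separate matters which we have not revisited.

The singularity at the origin turns out to play a very small part. In the proofs of Lemmas~\ref{sa} and~\ref{rank}, we used only that the zero-energy solution $p$ is smooth, positive and increasing. This is as true at the critical coupling $m=0$, which occurs in the $(1,1)$ channel, as it is for any other $m$. Because of this monotonicity, the interval next to the origin can be treated like every other interval, and discreteness of the spectrum below the threshold reduces to counting dimensions.

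\end{document}
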